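\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lv}{{}^{\vee}\!}
\newcommand{\llv}{{}^{\vee\vee}\!}
\newcommand{\ot}{\otimes}

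\begin{document}

\title[Frobenius monoidal functors from coHopf adjunctions]{A short construction of Frobenius monoidal functors from coHopf adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a coHopf adjunction $U\dashv R$ of abelian monoidal categories with $R$ exact and faithful. A theorem of Yadav, extending one of Balan, detects on the algebra $R(\unit)$ whether $R$ is a separable, special, pivotal or ribbon Frobenius monoidal functor. We derive Balan's criterion and the separable, special and ribbon cases from a single bijection of Hom-sets. The pivotal case is false as stated, even for finite tensor categories over $\mathbb{C}$. We give a counterexample, and show that the statement becomes true once the counit of $R(\unit)$ is required to be central. This requirement is automatic in Yadav's application to Drinfeld centers.
\end{abstract}

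\maketitle

\section{Introduction}

Frobenius monoidal functors carry Frobenius algebras to Frobenius algebras \cite{DP}, and right adjoints of strong monoidal functors are a natural source of them. Balan \cite{Bal} found conditions under which such an adjoint $R$ is Frobenius monoidal as soon as the algebra $R(\unit)$ is Frobenius. Yadav \cite[Theorem~1.1]{Yad} added separable, special, pivotal and ribbon versions. Our aim is a short and direct proof of these results, in the following form.

\begin{theorem}\label{thm:intro1}
Let $\C,\D$ be abelian monoidal categories and $U:\C\to\D$ a strong monoidal functor. Assume that $U$ has an exact, faithful right adjoint $R$ and that $U\dashv R$ is coHopf. Then, in each row of the table, the algebra $R(\unit)$ has the listed property if and only if the monoidal functor $R$ does.
\begin{center}
\small\upshape
\begin{tabular}{|c|c|c|c|}
\hline
Reference & $\C$, $\D$, $U$ & $R(\unit)$ & $R$\\
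\hline
Thm.~\ref{thm:frob} & as above & Frobenius & Frobenius\\
Thm.~\ref{thm:sep} & as above & separable Frob. & separable Frob.\\
Thm.~\ref{thm:sep} & as above & special Frob. & special Frob.\\
Thm.~\ref{thm:piv} & pivotal & symmetric Frob.\ with central counit & pivotal Frob.\\
Thm.~\ref{thm:rib} & ribbon & symmetric Frob. & ribbon Frob.\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The separable, special and ribbon rows are exactly those of \cite{Yad}. The pivotal row is not: we have added the words ``with central counit'', which ask that the counit commute with the canonical half-braiding of $R(\unit)$ (Definition~\ref{def:central}). We do not prove that row as printed in \cite{Yad}, because it is false. Our second result shows this, and records what the printed hypothesis does imply.

\begin{theorem}\label{thm:intro2}
In the setting of Theorem~\ref{thm:intro1}, let $\C,\D,U$ be pivotal and let $R(\unit)$ be a symmetric Frobenius algebra in $\C$.
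\begin{enumerate}
\item[\upshape(i)] It can happen that $R$ admits no pivotal Frobenius monoidal structure at all, even when $\C,\D$ are finite tensor categories over $\mathbb{C}$.
\item[\upshape(ii)] If $U$ is a central functor, then $R$ is pivotal Frobenius monoidal.
\item[\upshape(iii)] In general, $R$ is pivotal Frobenius monoidal for a possibly different pivotal structure on $\D$.
\end{enumerate}
\end{theorem}

The proof rests on one observation. A counit on $R(\unit)$ gives a map
\[
\Phi:\Hom_\D(X,UV)\longrightarrow\Hom_\C(RX,V).
\]
When $X$ is in the image of $U$, the self-duality of $R(\unit)$ says that $\Phi$ is bijective. Since every object is a cokernel of a map between such objects, $\Phi$ is always bijective. We never compute its inverse. The identities we need are checked after applying $\Phi$, and coassociativity and the two Frobenius relations become naturality squares. This replaces the appeal in \cite{Yad} to Balan's theorem, along with the calculations there involving an explicit unit for $R\dashv U$. We also need no monads, no lift of $R(\unit)$ to the Drinfeld center, and no auxiliary functor $R(\unit)\ot-$. The ribbon case is proved independently of the pivotal case.

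\begin{remark}
The formulas for $\Phi$ and for the comonoidal structure of $R$ are Balan's \cite{Bal}, in the dual form used in \cite{Yad}; what is shorter here is their verification. The link between Frobenius algebras and two-sided adjoints is classical \cite{Str}, as is the device of testing a natural map on a presentation. Flake, Laugwitz and Posur \cite[Theorem~A]{FLP} start from a given two-sided adjunction that is compatible with the $\C$-action on one side, and deduce the Frobenius relations using the bicategory of $\C$-module categories. Our naturality squares are an elementary form of their idea. That one-sided compatibility is weaker than two-sided compatibility is known from \cite{FLP} and from Jaklitsch and Yadav \cite{JY}. The latter use the two-sided condition to transport exact symmetric Frobenius algebras between finite tensor categories, which is the closest result to our pivotal row that we know of.
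\end{remark}

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:intro1}, and Section~\ref{sec:app} that of Theorem~\ref{thm:intro2}.

\section{Background on monoidal categories}\label{sec:background}

By coherence, we treat monoidal categories as strict and suppress the constraints of strong monoidal functors. An object also denotes its identity morphism. Whenever scalars from the field $\kk$ occur, the category containing them is $\kk$-linear monoidal. No exactness of $\ot$ is assumed.

\subsection{Frobenius algebras and functors}\label{subsec:frob}
A \emph{pairing} is a morphism $b:W\ot V\to\unit$. It is \emph{nondegenerate} if it is the evaluation of a duality. An algebra $(A,m,u)$ is \emph{Frobenius} if it has a coalgebra structure $(\Delta_A,\nu)$ with
\[
(A\ot m)(\Delta_A\ot A)=\Delta_A m=(m\ot A)(A\ot\Delta_A).
\]
A morphism $\nu:A\to\unit$ is the counit of such a structure exactly when $\nu m$ is nondegenerate \cite{Str,FS}. It then determines $\Delta_A$, because $\Delta_Au$ is the coevaluation for $\nu m$ and $\Delta_A=(m\ot A)(A\ot\Delta_Au)$. A Frobenius algebra is \emph{separable} if $m\Delta_A\in\kk^\times\id$, and \emph{special} if also $\nu u\in\kk^\times\id$.

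A monoidal functor $(F,F_2,F_0)$ is \emph{Frobenius} if it has a comonoidal structure $(F^2,F^0)$ with
\begin{align*}
F^2(X,Y\ot Z)\,F_2(X\ot Y,Z)&=(FX\ot F_2(Y,Z))\,(F^2(X,Y)\ot FZ),\\
F^2(X\ot Y,Z)\,F_2(X,Y\ot Z)&=(F_2(X,Y)\ot FZ)\,(FX\ot F^2(Y,Z)).
\end{align*}
It is \emph{separable} if $F_2F^2\in\kk^\times\id$, and \emph{special} if also $F^0F_0\in\kk^\times\id$. Putting $X=Y=Z=\unit$ shows that $F(\unit)$ is a Frobenius algebra, and that it is separable or special when $F$ is. A pairing $b:X\ot Y\to\unit$ induces a pairing
\[
F_*b:=F^0\,F(b)\,F_2(X,Y):FX\ot FY\to\unit,
\]
which is nondegenerate if $b$ is \cite[Theorem~2]{DP}.

\subsection{Duality in monoidal categories}
Write $\ev_V:\lv V\ot V\to\unit$ for the evaluation of a left dual. A \emph{pivotal structure} is a monoidal natural isomorphism $\fp_V:V\to\llv V$. It gives a nondegenerate pairing $\tev_V=\ev_{\lv V}(\fp_V\ot\lv V)$. Each pairing $b:W\ot V\to\unit$ equals $\ev_V(f\ot V)$ for a unique $f:W\to\lv V$, and we define its \emph{rotation} by
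\[
b^\circ:=\tev_V(V\ot f):V\ot W\to\unit .
\]
Rotation is natural: $(b\,(a\ot a'))^\circ=b^\circ(a'\ot a)$. We call $b$ \emph{symmetric} if $W=V$ and $b^\circ=b$. A Frobenius algebra is \emph{symmetric} if $\nu m$ is. This is the usual condition that the two maps $A\to\lv A$ induced by $\nu m$ agree.

Let $F$ be a Frobenius monoidal functor between pivotal categories. Define isomorphisms $\zeta_Y:F(\lv Y)\to\lv FY$ and $N_Y:FY\to FY$, natural in $Y$, by
\[
\ev_{FY}(\zeta_Y\ot FY)=F_*\ev_Y,\qquad \lv\zeta_Y\;\fp_{FY}\,N_Y=\zeta_{\lv Y}\,F(\fp_Y).
\]
The functor $F$ is \emph{pivotal} if $N=\id$. This is the definition used in \cite{Yad}.

\begin{lemma}\label{lem:rot}
For every pairing $b:X\ot Y\to\unit$ we have $F_*(b^\circ)=(F_*b)^\circ(N_Y\ot FX)$. Hence $F$ is pivotal if and only if $F_*(b^\circ)=(F_*b)^\circ$ for all $b$, and in that case $F(\unit)$ is symmetric.
\end{lemma}
\begin{proof}
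By naturality we may take $b=\ev_Y$, so that $(F_*b)^\circ=\tev_{FY}(FY\ot\zeta_Y)$. Then
\[
F_*(b^\circ)=\ev_{F(\lv Y)}\big(\zeta_{\lv Y}F(\fp_Y)\ot\id\big)=\ev_{\lv FY}(\fp_{FY}N_Y\ot\zeta_Y)=(F_*b)^\circ(N_Y\ot\id).
\]
The equivalence follows because this $(F_*b)^\circ$ is nondegenerate. For the last claim, take the symmetric pairing $\id:\unit\ot\unit\to\unit$.
\end{proof}

\subsection{Braided and ribbon categories}
We write $c$ for braidings and $\theta$ for twists. A monoidal functor is \emph{braided} if $F(c)F_2=F_2\,c$, and \emph{ribbon} if moreover $F(\theta_X)=\theta_{FX}$. A comonoidal functor is \emph{cobraided} if $c\,F^2=F^2F(c)$. The next fact is part of \cite[Proposition~4.4]{Mul}.

\begin{lemma}\label{lem:ribpiv}
A ribbon Frobenius monoidal functor between ribbon categories is pivotal.
\end{lemma}
\begin{proof}
In a ribbon category $\tev_V=\ev_V\,c_{V,\lv V}(\theta_V\ot\lv V)$ \cite[XIV.3]{Kas}, so $b^\circ=b\,c\,(\theta\ot\id)$ for every pairing $b$. Thus $F_*$ commutes with rotation, and Lemma~\ref{lem:rot} applies.
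\end{proof}

\subsection{Adjunctions}
Let $U:\C\to\D$ be strong monoidal with right adjoint $R$, unit $\eta$ and counit $\varepsilon$. From now on $V,W\in\C$ and $X,Y,Z\in\D$. A morphism $a:V\to RX$ is determined by its \emph{transpose} $\varepsilon_XU(a)$. The functor $R$ is monoidal \cite{Kel}: its constraints $\mu_{X,Y}=R_2(X,Y)$ and $u=R_0$ have transposes $\varepsilon_X\ot\varepsilon_Y$ and $\id_\unit$. In particular $A:=R(\unit)$ is an algebra with product $m=\mu_{\unit,\unit}$. These are the structures meant in Theorem~\ref{thm:intro1}.

The adjunction is \emph{coHopf} if the natural morphisms
\begin{align*}
h_{X,V}&:=\mu_{X,UV}(RX\ot\eta_V):RX\ot V\to R(X\ot UV),\\
h'_{V,X}&:=\mu_{UV,X}(\eta_V\ot RX):V\ot RX\to R(UV\ot X)
\end{align*}
are invertible. This is automatic when $\C,\D$ are rigid \cite[Proposition~3.5]{BLV}. Their transposes are $\varepsilon_X\ot UV$ and $UV\ot\varepsilon_X$. We have $h_{X,\unit}=\id$ and
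\begin{gather}
\mu_{X,Y}=R(X\ot\varepsilon_Y)\,h_{X,RY}=R(\varepsilon_X\ot Y)\,h'_{RX,Y},\label{eq:mu}\\
h_{X,V\ot W}=h_{X\ot UV,W}\,(h_{X,V}\ot W),\label{eq:hh}\\
\mu_{X,Y\ot UV}\,(RX\ot h_{Y,V})=h_{X\ot Y,V}\,(\mu_{X,Y}\ot V).\label{eq:muh}
\end{gather}
Indeed, the terms in these three lines have the common transposes $\varepsilon_X\ot\varepsilon_Y$, $\;\varepsilon_X\ot UV\ot UW$ and $\varepsilon_X\ot\varepsilon_Y\ot UV$, respectively.

\section{Frobenius monoidal functors from coHopf adjunctions}\label{sec:main}

We construct the Frobenius structure of $R$ in Section~\ref{subsec:prel}, and then treat the remaining rows of Theorem~\ref{thm:intro1} in order.

\subsection{Preliminaries}\label{subsec:prel}
The following is assumed for the rest of the paper.

\begin{condition}\label{cond}
The categories $\C,\D$ are abelian, the adjunction $U\dashv R$ is coHopf, and $R$ is exact and faithful.
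\end{condition}

Given $\nu:A\to\unit$, define
\[
\Phi:\Hom_\D(X,UV)\to\Hom_\C(RX,V),\qquad \Phi(f)=(\nu\ot V)\,h_{\unit,V}^{-1}\,R(f).
\]
By naturality of $h$ and \eqref{eq:hh}, for $a:V\to W$ and $k:Y\to X$ we have
\begin{equation}\label{eq:Phi}
\Phi\big(U(a)\,f\,k\big)=a\,\Phi(f)\,R(k),\qquad \Phi(f\ot UW)\,h_{X,W}=\Phi(f)\ot W.
\end{equation}

\begin{lemma}\label{lem:key}
If $\nu m$ is nondegenerate, then $\Phi$ is bijective for all $X$ and $V$.
\end{lemma}
\begin{proof}
First let $X=UW$. Each $f:UW\to UV$ is the transpose of $h_{\unit,V}\,a$ for a unique $a:W\to A\ot V$. Then $R(f)\,h_{\unit,W}=h_{\unit,V}(m\ot V)(A\ot a)$, since both sides have transpose $\varepsilon_\unit\ot f$. Therefore
\[
\Phi(f)\,h_{\unit,W}=(\nu m\ot V)(A\ot a).
\]
As a function of $a$, the right side is the bijection $\Hom(W,A\ot V)\cong\Hom(A\ot W,V)$ given by the duality $\nu m$. So $\Phi$ is bijective for $X=UW$.

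Since $R$ is faithful, $\varepsilon$ is epic \cite[IV.3]{Mac}. Hence every $X$ has a presentation $UW_1\to UW_0\to X\to0$. Since $R$ is exact, both $\Hom_\D(-,UV)$ and $\Hom_\C(R(-),V)$ turn this cokernel into a kernel. The map $\Phi$ between these functors is additive and natural, so it is bijective at $X$.
\end{proof}

\begin{theorem}[Balan]\label{thm:frob}
The functor $R$ is Frobenius monoidal if and only if $A$ is a Frobenius algebra. Every Frobenius structure $(\Delta_A,\nu)$ on $A$ extends to $R$, with $R^2(\unit,\unit)=\Delta_A$ and $R^0=\nu$.
\end{theorem}
\begin{proof}
One direction was noted in Section~\ref{subsec:frob}. For the other, put $R^0=\nu$ and
\[
\delta_Y:=\Phi^{-1}(\id_{RY}):Y\to URY,\qquad R^2(X,Y)=\Delta_{X,Y}:=h_{X,RY}^{-1}\,R(X\ot\delta_Y).
\]
For $k:Y\to Z$ we have
\begin{equation}\label{eq:delta}
\delta_Z\,k=UR(k)\,\delta_Y,\qquad U(\nu)\,\delta_\unit=\id_\unit,\qquad \delta_{Y\ot UV}=U(h_{Y,V})\,(\delta_Y\ot UV).
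\end{equation}
Indeed, by \eqref{eq:Phi}, the bijection $\Phi$ sends both sides to $R(k)$, to $\nu$ and to $\id$, respectively. The first identity makes $\Delta$ natural. The second, with the definition of $\delta$, gives the counit axioms:
\[
(RX\ot\nu)\Delta_{X,\unit}=R(X\ot U(\nu)\delta_\unit)=\id,\qquad (\nu\ot RY)\Delta_{\unit,Y}=\Phi(\delta_Y)=\id .
\]
The third, with naturality of $h$ and then \eqref{eq:hh}, gives the analogue of \eqref{eq:muh}:
\begin{equation}\label{eq:Dh}
\begin{split}
\Delta_{X,Y\ot UV}\,h_{X\ot Y,V}
&=(RX\ot h_{Y,V})\,h_{X,RY\ot V}^{-1}\,h_{X\ot URY,V}\,(R(X\ot\delta_Y)\ot V)\\
&=(RX\ot h_{Y,V})\,(\Delta_{X,Y}\ot V).
\end{split}
\end{equation}

Now take $V=RZ$, and recall \eqref{eq:mu}. In each of the three computations below, the first equality is naturality of $\Delta_{X,-}$ or $\mu_{X,-}$ along $Y\ot\delta_Z$ or $Y\ot\varepsilon_Z$:
\begin{align*}
(RX\ot\Delta_{Y,Z})\,\Delta_{X,Y\ot Z}
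&=(RX\ot h_{Y,V}^{-1})\,\Delta_{X,Y\ot UV}\,R(X\ot Y\ot\delta_Z)\\
&=(\Delta_{X,Y}\ot RZ)\,\Delta_{X\ot Y,Z}&&\text{by \eqref{eq:Dh}},\\[4pt]
\Delta_{X,Y\ot Z}\;\mu_{X\ot Y,Z}
&=(RX\ot R(Y\ot\varepsilon_Z))\,\Delta_{X,Y\ot UV}\,h_{X\ot Y,V}\\
&=(RX\ot\mu_{Y,Z})\,(\Delta_{X,Y}\ot RZ)&&\text{by \eqref{eq:Dh}},\\[4pt]
\Delta_{X\ot Y,Z}\;\mu_{X,Y\ot Z}
&=h_{X\ot Y,V}^{-1}\;\mu_{X,Y\ot UV}\,(RX\ot R(Y\ot\delta_Z))\\
&=(\mu_{X,Y}\ot RZ)\,(RX\ot\Delta_{Y,Z})&&\text{by \eqref{eq:muh}}.
\end{align*}
These are coassociativity and the two Frobenius relations. Finally, $\Delta_{\unit,\unit}=\Delta_A$ because both make $A$ a Frobenius algebra with counit $\nu$.
\end{proof}

\subsection{Separable and special Frobenius case}

\begin{theorem}\label{thm:sep}
The functor $R$ is separable (resp., special) Frobenius monoidal if and only if $A$ is a separable (resp., special) Frobenius algebra.
\end{theorem}
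\begin{proof}
One direction was again noted in Section~\ref{subsec:frob}. Let $A$ be separable. Rescale $\Delta_A$ and $\nu$ by mutually inverse scalars so that $m\Delta_A=\id$, and take the structure just constructed. By \eqref{eq:mu},
\[
\mu_{X,Y}\Delta_{X,Y}=R(X\ot\varepsilon_Y\delta_Y).
\]
The Frobenius relation and associativity give
\[
\mu_{\unit,Y}\Delta_{\unit,Y}\,\mu_{\unit,Y}=\mu_{\unit,Y}(A\ot\mu_{\unit,Y})(\Delta_A\ot RY)=\mu_{\unit,Y}(m\Delta_A\ot RY)=\mu_{\unit,Y}.
\]
Precomposing with $u\ot RY$ yields $R(\varepsilon_Y\delta_Y)=\id$. As $R$ is faithful, $\varepsilon_Y\delta_Y=\id$, and so $\mu_{X,Y}\Delta_{X,Y}=\id$ for all $X,Y$. The special case follows because $R^0R_0=\nu u$.
\end{proof}

\subsection{Pivotal case}
The map $\Phi$ has the mirror image $\Phi'(f)=(V\ot\nu)(h'_{V,\unit})^{-1}R(f)$, which satisfies the mirror image of \eqref{eq:Phi}.

\begin{definition}\label{def:central}
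We call $\nu:A\to\unit$ \emph{central} if $\Phi=\Phi'$. Equivalently, $(\nu\ot V)\,\sigma_V=V\ot\nu$ for all $V$, where $\sigma_V=h_{\unit,V}^{-1}\,h'_{V,\unit}$.
\end{definition}

Here $\sigma$ is the canonical half-braiding of $A$ \cite[Corollary~6.7]{BLV}, so centrality means that $\nu$ is a morphism in the Drinfeld center $\Z(\C)$. We will not need this interpretation.

\begin{theorem}\label{thm:piv}
Let $\C,\D,U$ be pivotal. A Frobenius structure on the monoidal functor $R$ is pivotal if and only if $\nu=R^0$ is central. Consequently, $R$ is pivotal Frobenius monoidal if and only if $A$ is a symmetric Frobenius algebra with central counit.
\end{theorem}
\begin{proof}
We show that both conditions in the first assertion are equivalent to
\begin{equation}\label{eq:star}
\big(\nu\,R(b)\,h_{X,V}\big)^\circ=\nu\,R(b^\circ)\,h'_{V,X}\qquad\text{for all } b:X\ot UV\to\unit.
\end{equation}
By Lemma~\ref{lem:rot}, pivotality means that $(R_*b)^\circ=R_*(b^\circ)$ for all $b$. Precomposing this equation with $\eta_V\ot RX$ gives \eqref{eq:star}. Conversely, for any $b:X\ot Y\to\unit$, equation \eqref{eq:star} for the pairing $b\,(X\ot\varepsilon_Y)$ reads $(R_*b)^\circ=R_*(b^\circ)$, by \eqref{eq:mu}.

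Since $U(\ev_V)$ is nondegenerate, the pairings in \eqref{eq:star} are exactly the $b=U(\ev_V)(f\ot UV)$ with $f:X\to U(\lv V)$. Since $U$ is pivotal, $b^\circ=U(\tev_V)(UV\ot f)$. Now $\nu R(b)=\Phi(b)$ and $\nu R(b^\circ)=\Phi'(b^\circ)$, so \eqref{eq:Phi} and its mirror image give
\[
\nu\,R(b)\,h_{X,V}=\ev_V(\Phi(f)\ot V),\qquad \nu\,R(b^\circ)\,h'_{V,X}=\tev_V(V\ot\Phi'(f)).
\]
Thus \eqref{eq:star} says that $\Phi(f)=\Phi'(f)$ for all such $f$. Every object of $\C$ is isomorphic to some $\lv V$, so this is centrality.

The second assertion follows from the first, Theorem~\ref{thm:frob} and the last claim of Lemma~\ref{lem:rot}.
\end{proof}

\subsection{Ribbon case}

\begin{theorem}\label{thm:rib}
Let $\C,\D,U$ be ribbon. Then $R$ is ribbon Frobenius monoidal if and only if $A$ is a symmetric Frobenius algebra. The structure constructed in Theorem~\ref{thm:frob} is then also cobraided.
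\end{theorem}
\begin{proof}
The monoidal functor $R$ is always ribbon. Indeed, since $U$ is ribbon, the equations $R(c)\mu_{X,Y}=\mu_{Y,X}\,c$ and $R(\theta_X)=\theta_{RX}$ transpose to
\[
c_{X,Y}(\varepsilon_X\ot\varepsilon_Y)=(\varepsilon_Y\ot\varepsilon_X)\,c_{URX,URY},\qquad \theta_X\,\varepsilon_X=\varepsilon_X\,\theta_{URX},
\]
which hold by naturality. So if $A$ is Frobenius, then $R$ is ribbon Frobenius by Theorem~\ref{thm:frob}. Conversely, if $R$ is ribbon Frobenius, then $A$ is symmetric Frobenius by Lemmas~\ref{lem:ribpiv} and~\ref{lem:rot}.

For the last claim, \eqref{eq:Phi} gives $\Phi(\delta_X\ot\delta_Y)=\Delta_{X,Y}$. Applying $\Phi$ to $U(c)(\delta_X\ot\delta_Y)=(\delta_Y\ot\delta_X)\,c$ yields $c\,\Delta_{X,Y}=\Delta_{Y,X}R(c)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro1}.

\section{Application to tensor categories}\label{sec:app}

It remains to compare Theorem~\ref{thm:piv} with the pivotal statement of \cite{Yad}. The three propositions below are the three parts of Theorem~\ref{thm:intro2}.

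\subsection{A counterexample}
Let $\operatorname{char}\kk\neq2$. We work with finite-dimensional super vector spaces and even maps. Let $\Lambda$ be the exterior Hopf superalgebra on two odd primitive elements $x,y$. Let $a\mapsto\bar a$ be its Hopf automorphism with $\bar x=-x$ and $\bar y=y$. With $G=\{1,g\}$ the group of order two, form the smash product
\[
B=\Lambda\rtimes G=\Lambda\oplus g\Lambda,\qquad g\text{ even and grouplike},\qquad gag=\bar a .
\]
Let $\C$ and $\D$ be the finite tensor categories of right comodules over $B$ and $\kk G$ in super vector spaces. Let $U:\C\to\D$ be induced by the Hopf map $B\to\kk G$ that fixes $g$ and kills $x,y$. Both antipodes square to the identity. Hence $\C$ and $\D$ inherit the pivotal structure of super vector spaces, for which
\[
b^\circ(v\ot w)=(-1)^{|v||w|}\,b(w\ot v),
\]
and $U$ is pivotal.

\begin{proposition}\label{prop:counter}
This $U$ satisfies Condition~\ref{cond}, and $R(\unit)$ is a symmetric Frobenius algebra in $\C$. However, no choice of monoidal and comonoidal constraints makes $R$ a pivotal Frobenius monoidal functor.
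\end{proposition}
\begin{proof}
An object of $\D$ is a $G$-graded super vector space $Y=Y_1\oplus Y_g$. Since $B=\Lambda\oplus g\Lambda$ is a direct sum of coalgebras, the right adjoint is given by cofree comodules,
\[
R(Y)=(Y_1\ot\Lambda)\oplus(Y_g\ot g\Lambda),
\]
with $\varepsilon$ induced by the counit of $B$. This functor is exact and faithful, and the adjunction is coHopf by rigidity.

The algebra $R(\unit)$ is $\Lambda$ with its usual product, because that product is colinear and has transpose $\varepsilon_\unit\ot\varepsilon_\unit$. Let $\nu(a)$ be the coefficient of $xy$ in $a\in\Lambda$. The map $\nu$ is even, and it is colinear because $\sum\nu(a_{(1)})a_{(2)}=\nu(a)1$ on the basis $1,x,y,xy$. The pairing $\nu m$ is nondegenerate, and it is symmetric because $\Lambda$ is supercommutative. So $R(\unit)$ is symmetric Frobenius.

The even line $L=\kk g\in\D$ has the symmetric nondegenerate pairing $b(g\ot g)=1$. If $R$ were pivotal Frobenius monoidal, then by Lemma~\ref{lem:rot} $R_*b$ would be a symmetric nondegenerate pairing on $P:=R(L)=g\Lambda$. We show that there is none. Consider
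\[
b_-(ga\ot ga')=\nu(ga\,ga')=\nu(\bar a\,a'),\qquad b_+(ga\ot ga')=\nu(a)\,\nu(a').
\]
Both are morphisms in $\C$, being composed of the product of $B$, the map $\nu$, and the colinear map $P\to\kk g$, $ga\mapsto\nu(a)g$. Clearly $b_+^\circ=b_+$. Since $\nu(\bar a)=-\nu(a)$,
\[
b_-^\circ(ga\ot ga')=(-1)^{|a||a'|}\,\nu(\overline{a'}\,a)=\nu(a\,\overline{a'})=-\nu(\bar a\,a'),
\]
so $b_-^\circ=-b_-$. As $b_-$ is nondegenerate,
\[
\Hom_\C(P\ot P,\unit)\cong\Hom_\C(P,P)\cong\Hom_\D(UP,L).
\]
The last space is dual to the even part of $g\Lambda$, so it has dimension two. Thus $b_+,b_-$ form a basis of the pairings on $P$. Every symmetric pairing is therefore a multiple of $b_+$, which has rank one on the four-dimensional space $P$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:counter} contradicts \cite[Theorem~3.13]{Yad}, the pivotal row of the main theorem there. The step that fails is \cite[Proposition~3.9]{Yad}, which asserts that every Frobenius structure on $R(\unit)$ lifts to $\Z(\C)$. Its proof takes both Hopf operators of $R\dashv U$ to be inverse to the corresponding coHopf operators of $U\dashv R$, whereas the construction ensures this on one side only. In our example $\nu$ is not central, by Theorem~\ref{thm:piv}.
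\end{remark}

\subsection{Central functors}
The functor $U$ is \emph{central} if $\C$ is braided and $U$ lifts to a braided strong monoidal functor into $\Z(\D)$ or its mirror. The half-braidings, or their inverses, then give isomorphisms $\gamma_{V,X}:UV\ot X\to X\ot UV$ that are natural in $X$ and satisfy $\gamma_{V,UW}=U(c_{V,W})$. Here $c$ is the braiding of $\C$ or its mirror.

\begin{proposition}\label{prop:central}
If $U$ is central, then every $\nu:A\to\unit$ is central. If moreover $\C,\D,U$ are pivotal, then $R$ is pivotal Frobenius monoidal if and only if $A$ is symmetric Frobenius.
\end{proposition}
\begin{proof}
The transpose of $h_{\unit,V}\,c_{V,A}$ is $(\varepsilon_\unit\ot UV)\gamma_{V,UA}=UV\ot\varepsilon_\unit$, which is that of $h'_{V,\unit}$. So $\sigma_V=c_{V,A}$, and $\nu$ is central by naturality of $c$. Now apply Theorem~\ref{thm:piv}.
\end{proof}

\begin{remark}
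The application in \cite[Theorem~1.2]{Yad} concerns an indecomposable exact module category $\M$ over a finite tensor category $\mathcal{A}$, and the functor $\Psi:V\mapsto V\triangleright-$ from $\Z(\mathcal{A})$ to the right exact module endofunctors of $\M$. This functor is a braided equivalence of Drinfeld centers followed by a forgetful functor \cite[Theorem~3.14]{Shi}, so it is central. That application therefore stands as stated.
\end{remark}

\subsection{Changing the pivotal structure}
The following proof begins as the usual proof that a Nakayama automorphism is multiplicative (compare \cite{FS}).

\begin{proposition}
Let $\C,\D$ be pivotal and $A$ symmetric Frobenius. Then $\D$ has a pivotal structure for which $R$ is pivotal Frobenius monoidal.
\end{proposition}
\begin{proof}
Give $R$ the structure of Theorem~\ref{thm:frob}, and let $N$ be as in Lemma~\ref{lem:rot}. Symmetry of $A$ gives $N_\unit=\id$. For $b:X\ot Y\ot Z\to\unit$, let $rb:Z\ot X\ot Y\to\unit$ be obtained by rotating the last factor, and put $Tb=\nu R(b)\,\mu\,(\mu\ot\id)$. Lemma~\ref{lem:rot} and associativity give $T(rb)=(rTb)(N_Z\ot\id)$, whence
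\[
T(r^2b)=(r^2Tb)(N_Y\ot N_Z\ot\id).
\]
As pivotal structures are monoidal, $r^2$ is rotation of the last two factors together. Viewing $b$ as a pairing of $X$ with $Y\ot Z$ and using Lemma~\ref{lem:rot} on the left side, we get
\[
(R_*b)^\circ(N_{Y\ot Z}\,\mu_{Y,Z}\ot\id)=(R_*b)^\circ(\mu_{Y,Z}(N_Y\ot N_Z)\ot\id).
\]
Taking $b=\ev_{Y\ot Z}$ yields
\begin{equation}\label{eq:N}
N_{Y\ot Z}\,\mu_{Y,Z}=\mu_{Y,Z}(N_Y\ot N_Z).
\end{equation}

For $Y=\unit$, this says $N_ZR(\varepsilon_Z)=R(\varepsilon_ZU(N_Z))$, by \eqref{eq:mu}. As $R$ is faithful, $\varepsilon_ZU(N_Z)$ vanishes on the kernel of the epimorphism $\varepsilon_Z$. So it equals $n_Z\varepsilon_Z$ for some $n_Z:Z\to Z$, that is, $N_Z=R(n_Z)$. Since $R$ is exact and faithful, $n$ is a natural automorphism with $n_\unit=\id$. The transpose of \eqref{eq:N} is
\[
n_{Y\ot Z}(\varepsilon_Y\ot\varepsilon_Z)=(n_Y\ot n_Z)(\varepsilon_Y\ot\varepsilon_Z),
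\]
and $\varepsilon_Y\ot\varepsilon_Z$ is epic because $\D$ is rigid. Hence $n$ is monoidal. Replacing the pivotal structure $\fp$ of $\D$ by $\fp\,n^{-1}$ replaces $N$ by $N\,R(n)^{-1}=\id$.
\end{proof}

\end{document}
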